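\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title[Picard Numbers in Complexity One]{The Picard Number of Fano Manifolds with a Torus Action of Complexity One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\ord}{ord}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}

\begin{document}
\subjclass[2020]{14J45 (Primary); 14L30, 14M25 (Secondary)}

\begin{abstract}
We prove that a Fano manifold of dimension $n$ with an effective action of an $(n-1)$-dimensional torus has Picard number at most $2n$, with equality only for products of del Pezzo surfaces of degree $6$. This extends Casagrande's theorem on toric Fano manifolds and settles Debarre's conjecture for torus actions of complexity one. The bound $2n$ fails in complexity two.
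\end{abstract}

\maketitle

\section{Introduction}
A Fano manifold is a smooth complex projective variety $X$ with $-K_X$ ample. Write $n$ for its dimension and $\rho$ for its Picard number. In each dimension $\rho$ is bounded \cite{KMM}, and Debarre \cite{Debarre} conjectured the linear bound $\rho\leq 9n/2$. This is known for $n\leq 3$ by classification \cite{MM} and for $n=4$ by \cite{Cas24}. If $X$ has no rational curve of anticanonical degree one, then $\rho\leq n$ by the generalised Mukai conjecture, a proof of which appears in \cite{OpenAI}.

Linear bounds in all dimensions are also known for group actions of complexity zero. Casagrande \cite{Cas06} proved that a toric Fano manifold has $\rho\leq 2n$, with equality exactly for $(S_6)^{n/2}$, where $S_d$ is a del Pezzo surface of degree $d$. Her bound was extended to horospherical varieties by Pasquier \cite{Pasquier}, to spherical varieties by Gagliardi and Hofscheier \cite{GH}, and to all Gorenstein toric Fano varieties by He and Nill \cite{HN}.

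In this paper we treat effective actions of a torus of dimension $n-1$, that is, torus actions of complexity one. Fano manifolds with such an action have been studied in dimension three \cite{Suss} and through their combinatorial data \cite{IS,IMT}. To our knowledge no linear bound on their Picard number was known. We show ({\bfseries Theorem~\ref{thm:main}}) that $\rho\leq 2n-1$ unless $X$ is toric. Hence Casagrande's theorem, including its equality case, holds in complexity one ({\bfseries Corollary~\ref{cor:main}}). We do not prove Debarre's conjecture for Fano manifolds without such an action.

The toric proof has two steps. One minimises a linear function on the anticanonical polytope; this is Casagrande's idea, called the choice of a special facet in \cite{Obro}. One then shows that at most $n$ facets lie at lattice distance one from the minimising vertex \cite{Nill,Cas06}. We keep this outline. The difficulty is that in complexity one there may be many degenerate fibres over the quotient $\PP^1$, and the function which counts their components is convex, so its minimum need not occur at a fixed point. We correct it by a carefully chosen concave term. The count at distance one is replaced by Lemmas~\ref{lem:toroidal} and~\ref{lem:attractive}, one for each kind of fixed point.

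In the last section we give non-toric examples with $\rho=2n-2$, and examples of complexity two with $\rho=2n+1$.

\section{Notation and Assumptions}
Throughout, $X$ is a Fano manifold of dimension $n\geq 2$ with an effective action of $T=(\C^*)^{n-1}$. Let $M$ be the character lattice of $T$ and $N$ its dual. The material in this section is standard \cite{IS,LS,PS}; we derive it in the form we need.

\subsection{Invariant Divisors}
Since $X$ is rationally connected, $\C(X)^T=\C(\PP^1)$. Choose a homomorphism $u\mapsto\chi^u$ from $M$ to $\C(X)^*$ such that $\chi^u$ is semi-invariant of weight $u$. Every semi-invariant function has the form $g\chi^u$ with $g\in\C(\PP^1)$. For an invariant prime divisor $D$ we have
\[
\ord_D(g\chi^u)=\mu_D\ord_p(g)+\langle v_D,u\rangle
\]
for some $\mu_D\in\Z_{\geq0}$, $v_D\in N$ and $p\in\PP^1$. If $\mu_D=0$ we call $D$ \emph{horizontal}. Otherwise $D$ \emph{lies over $p$ with multiplicity $\mu_D$}. Given two invariant prime divisors, some ratio of semi-invariant sections of an ample bundle has a zero along the first and a pole along the second. So these data determine $D$, and $(v_D,\mu_D)\neq0$.

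Let $H$ be the set of horizontal divisors and $V_p$ the set of divisors over $p$. These sets are finite and $V_p\neq\emptyset$. For almost all $p$ the set $V_p$ consists of one divisor, with $\mu_D=1$ and $v_D=0$. Put
\[
\ell_p=\sum_{D\in V_p}\mu_D,\qquad \mu_p=\max_{D\in V_p}\mu_D,\qquad S=\{p:\ell_p\geq2\},\qquad s=|S|.
\]
Multiplying the $\chi^u$ by invariant functions, we can make $v_D=0$ for all $D$ lying over points outside any given non-empty set containing $S$.

For a rational $1$-form $\omega\neq0$ on $\PP^1$ and a basis $u_1,\dots,u_{n-1}$ of $M$, put
\[
\theta=\omega\wedge d\log\chi^{u_1}\wedge\dots\wedge d\log\chi^{u_{n-1}}.
\]
The canonical divisor formula of \cite{PS} states that
\begin{equation}\label{eq:canonical}
\ord_D\theta=\mu_D(\ord_p\omega+1)-1 .
\end{equation}

\begin{lem}\label{lem:toric}
If $s\leq2$ then $X$ is toric.
\end{lem}
\begin{proof}
Choose a coordinate $t$ on $\PP^1$ with $S\subset\{0,\infty\}$, make $v_D=0$ over $\C^*$, and take $\omega=dt/t$. If $g\chi^u\theta^{-k}$ is a section of $-kK_X$, then $g$ is a Laurent polynomial in $t$, and each of its monomials again gives a section. So the anticanonical ring is spanned by monomials.
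\end{proof}

\begin{ass}\label{ass}
We have $s\geq3$, and $v_D=0$ for every $D$ over $\PP^1\setminus S$.
\end{ass}

This assumption is in force until the end of the proof of Theorem~\ref{thm:main}. Let $\DD=H\cup\bigcup_{p\in S}V_p$. The divisors in $\DD$ generate $\operatorname{Pic}X$. The relations among them come from the functions $g\chi^u$ with $g$ invertible on $\PP^1\setminus S$. Therefore
\begin{equation}\label{eq:count}
|\DD|=\rho+n+s-2 .
\end{equation}

\subsection{Anticanonical Divisors}
For $u\in M_\RR$ define the concave functions
\[
\psi_p(u)=\min_{D\in V_p}\frac{1+\langle v_D,u\rangle}{\mu_D},\qquad
\Psi(u)=\sum_{p\in S}\psi_p(u)-(s-2).
\]
Note that $\psi_p=1$ for $p\notin S$. Put
\[
r_D(u)=\begin{cases}1+\langle v_D,u\rangle & \text{if } D\in H,\\
1+\langle v_D,u\rangle-\mu_D\psi_p(u) & \text{if } D\in V_p.\end{cases}
\]
We say that $D$ is \emph{active} at $u$ if $r_D(u)=0$. Each $V_p$ contains an active divisor.

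By an \emph{anticanonical divisor of weight $u$} we mean the effective $\QQ$-divisor $\frac1k\operatorname{div}(g\chi^{ku}\theta^{-k})$ of a semi-invariant section of $-kK_X$, for some $k\geq1$. By \eqref{eq:canonical} its coefficient along $D$ is
\[
1+\langle v_D,u\rangle-\mu_Db_p,\qquad\text{where } b_p=1+\ord_p\omega-\tfrac1k\ord_pg .
\]
Here $\sum_p(1-b_p)=2$. Set $E=\sum_p(\psi_p(u)-b_p)\,p$ and $\pi^*p=\sum_{D\in V_p}\mu_DD$. We see that the anticanonical divisors of weight $u$ are exactly the divisors
\begin{equation}\label{eq:divisors}
\sum_D r_D(u)D+\pi^*E,\qquad E\geq0,\quad \deg E=\Psi(u),
\end{equation}
and that the weights which occur are the rational points of
\[
\Pi=\{u\in M_\RR:\ \Psi(u)\geq0,\ r_D(u)\geq0\text{ for all }D\in H\}.
\]
This is a polytope, since the anticanonical ring is finitely generated. If $u\in\Pi\cap M$ and all the $\psi_p(u)$ are integers, then $-K_X$ itself has a section of weight $u$.

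The polytopes $\{u\in\Pi:r_D(u)=0\}$ with $D\in V_p$ cover $\Pi$, and $\psi_p$ is affine on each of them. We call them the \emph{$p$-cells}. Every vertex of $\Pi$ is a vertex of some $p$-cell.

\subsection{Fixed Points}
Let $x$ be a fixed point. Choose semi-invariant local coordinates $y_1,\dots,y_n$ at $x$, of weights $w_1,\dots,w_n$. These weights generate $M$. Every anticanonical divisor avoiding $x$ has weight $-\sum w_i$, which we call the \emph{weight of $x$}. Ampleness gives the following criterion for an invariant prime divisor $D$:
\begin{equation}\label{eq:criterion}
x\notin D\iff\text{some anticanonical divisor avoids $x$ and contains $D$.}
\end{equation}
In particular, the invariant prime divisors through $x$ are active at the weight of $x$.

Up to sign there is one primitive relation $\sum a_iw_i=0$, and there are two cases.

If all $a_i\geq0$ for one choice of sign, we call $x$ \emph{toroidal}. Among the monomials in the $y_i$ of a given weight, one divides all the others. So every non-zero semi-invariant element of $\mathcal O_{X,x}$ is a monomial times a unit. The invariant prime divisors through $x$ are therefore the $n$ divisors $y_i=0$.

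Otherwise we call $x$ \emph{attractive}. The $w_i$ lie in an open half-space, so $x$ has an invariant neighbourhood $\A^n$ on which $T$ acts linearly, and we take the $y_i$ to be its coordinates. The field $\C(X)^T$ is generated by
\[
\phi=\prod y_i^{a_i}=y^+/y^-,
\]
where $y^+$ and $y^-$ are coprime non-constant monomials. The invariant prime divisors through $x$ are the coordinate hyperplanes and the hypersurfaces $y^+=cy^-$ with $c\in\C^*$. The latter have multiplicity one. Thus, if $h$ horizontal divisors and $n_p$ divisors over $p$ pass through $x$, then every $n_p\geq1$ and
\begin{equation}\label{eq:attractive}
h+\sum_{p\in\PP^1}(n_p-1)=n-2 .
\end{equation}

In both cases we obtain:
\begin{equation}\label{eq:atmostn}
\text{for each $p$, at most $n$ divisors of $H\cup V_p$ pass through $x$.}
\end{equation}

\begin{lem}\label{lem:vertex}
Let $p\in S$ and let $u$ be a vertex of a $p$-cell. Then $u\in M$, $\psi_p(u)\in\Z$, and there is a fixed point $x$ of weight $u$ with the following properties.
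\begin{enumerate}
\item If $\Psi(u)>0$, then $x$ is toroidal. Exactly $n$ divisors of $H\cup V_p$ are active at $u$, and their vectors $(v_D,\mu_D)$ form a basis of $N\oplus\Z$.
\item If $\Psi(u)=0$, then $x$ is attractive. The invariant prime divisors through $x$ are those active at $u$, and $n+s-2$ of them belong to $\DD$. The section $\sigma=\partial_{y_1}\wedge\dots\wedge\partial_{y_n}$ of $-K_X$ has divisor $\sum r_D(u)D$.
\end{enumerate}
Furthermore, if $u$ is a vertex of $\Pi$ with $\Psi(u)>0$, then each $V_p$ has exactly one divisor active at $u$, and it has multiplicity one.
\end{lem}
\begin{proof}
The point $(u,\psi_p(u))$ is a vertex of $\{(u',b):u'\in\Pi,\ b\leq\psi_p(u')\}$. Choose $v\in N$ and an integer $\mu>0$ such that it is the unique minimum of $\langle v,u'\rangle-\mu b$ on this polyhedron. Let $W\subset X$ be the centre of the invariant valuation
\[
\sum g_{u'}\chi^{u'}\longmapsto\min_{u'}\bigl(\mu\ord_pg_{u'}+\langle v,u'\rangle\bigr).
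\]
For $k$ large and divisible, a section of $-kK_X$ is non-zero on $W$ exactly when its valuation is minimal. So the anticanonical divisors not containing $W$ are the divisors \eqref{eq:divisors} of weight $u$ with $p\notin\operatorname{Supp}E$. The ratio of two corresponding sections is a function on $\PP^1$ which is a unit at $p$, and so is constant on $W$. As $-kK_X$ is very ample, $W$ is a fixed point $x$.

Suppose $\Psi(u)>0$. By \eqref{eq:criterion}, the invariant prime divisors through $x$ are the active members of $H\cup V_p$. They are finite in number, so $x$ is toroidal. Writing $y_i=g_i\chi^{w_i}$, the vectors $(w_i,\ord_pg_i)$ are dual to their vectors $(v_D,\mu_D)$. This proves (1). The equations $r_D(u)=0$ then show that $u$ and $\psi_p(u)$ are integral.

Suppose $\Psi(u)=0$. The only anticanonical divisor avoiding $x$ is $\sum r_D(u)D$, so $x$ lies on exactly the active divisors. There are infinitely many, so $x$ is attractive, and \eqref{eq:attractive} gives the count. A semi-invariant section of $-kK_X$ which is non-zero at $x$ is a constant multiple of $\sigma^k$. This proves (2). Writing $\sigma=g\chi^u\theta^{-1}$ shows that $u\in M$ and $\psi_p(u)=b_p\in\Z$.

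Finally, at a vertex of $\Pi$ where $\Psi>0$, at least $n-1$ horizontal divisors are active. The last statement now follows from (1), applied to each $p\in S$.
\end{proof}

\begin{lem}\label{lem:origin}
The origin is an interior point of $\Pi$.
\end{lem}
\begin{proof}
Let $0\neq\lambda\in N_\RR$. Let $u$ be a vertex of $\Pi$ minimising $\lambda$, and let $x$ be a fixed point of weight $u$. Choose a semi-invariant section of $-kK_X$ which is non-zero at $x$, and choose the $y_i$ regular on the affine open set where it is non-zero. The product of $y_i$ with a high power of this section is regular on $X$, so $u+\varepsilon w_i\in\Pi$ for some $\varepsilon>0$. Hence $\langle\lambda,w_i\rangle\geq0$ for all $i$. The $w_i$ generate $M$ and $u=-\sum w_i$, so $\langle\lambda,u\rangle<0$.
\end{proof}

\section{The Bound on the Picard Number}

We first prove two counting lemmas. Each says that, seen from a fixed point, at most $n$ divisors are at distance one. At a toroidal point the divisors in the other fibres have to be counted in tuples, which we now set up.

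Fix $o\in S$ and put $S'=S\setminus\{o\}$. For $D\in H\cup V_o$, and for tuples $\tau=(D_p)\in\prod_{p\in S'}V_p$, define affine functions on $M_\RR\times\RR$ by
\begin{align*}
m_D(u,b)&=1+\langle v_D,u\rangle-\mu_Db,\\
m_\tau(u,b)&=b+\sum_{p\in S'}\frac{1+\langle v_{D_p},u\rangle}{\mu_{D_p}}-(s-2).
\end{align*}
None of them is constant. We refer to the $D$ and the $\tau$ together as \emph{indices}. On the graph of $\psi_o$ we have
\begin{equation}\label{eq:graph}
m_D=r_D,\qquad m_\tau=\Psi+\sum_{p\in S'}r_{D_p}/\mu_{D_p}.
\end{equation}

\begin{lem}[Toroidal Lemma]\label{lem:toroidal}
Let $u$ be a vertex of an $o$-cell with $\Psi(u)>0$, and put $z=(u,\psi_o(u))$. Call an index \emph{short} if a positive multiple of its function is integer-valued on $M\times\Z$ and equals $1$ both at $z$ and at $(0,0)$. Then at most $n$ indices are short. If $u$ is a vertex of $\Pi$, then at most $n-1$ of the indices $D\in H\cup V_o$ are short.
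\end{lem}
\begin{proof}
The set where all the functions are non-negative is the polytope
\[
Q=\{(u',b):\ u'\in\Pi,\ \psi_o(u')-\Psi(u')\leq b\leq\psi_o(u')\}.
\]
By Lemma~\ref{lem:vertex} exactly $n$ of them, say $m_{D_1},\dots,m_{D_n}$, vanish at $z$, and these are affine coordinates. So $z$ is a vertex of $Q$ with $n$ edges. Let $z_i$ be the other end of the edge on which $m_{D_j}=0$ for all $j\neq i$. We claim that $z_i$ is a lattice point, and that exactly one further index has its function vanishing there.

Suppose that some $D_j$ with $j\neq i$ lies over $o$. Then $z_i=(u_i,\psi_o(u_i))$ for a vertex $u_i$ of an $o$-cell, so $z_i$ is a lattice point. If $\Psi(u_i)>0$, the claim follows from Lemma~\ref{lem:vertex}(1) and \eqref{eq:graph}. If $\Psi(u_i)=0$, then $n+s-2$ members of $\DD$ are active at $u_i$. They include the $n-1$ divisors $D_j$, and at least one member of each of the $s-1$ sets $V_p$ with $p\in S'$. So there are no others. By \eqref{eq:graph} the only further function vanishing at $z_i$ is a single $m_\tau$.

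Suppose instead that all $D_j$ with $j\neq i$ are horizontal. Then $u$ is a vertex of $\Pi$ and $z_i=(u,\psi_o(u)-\Psi(u))$. By Lemma~\ref{lem:vertex} this is a lattice point, and each $V_p$ has just one active divisor. Again the only further function vanishing at $z_i$ is a single $m_\tau$. This case occurs for some $i$ whenever $u$ is a vertex of $\Pi$.

Now let $m$ be the multiple attached to a short index. The origin has coordinates $m_{D_1}=\dots=m_{D_n}=1$, so the slopes of $m$ in these coordinates sum to zero. They are not all zero, so $m(z_i)<1$ for some $i$. As $m(z_i)$ is a non-negative integer, it is zero. Both bounds follow from the claim.
\end{proof}

\begin{lem}[Attractive Lemma]\label{lem:attractive}
Let $u$ be a vertex of an $o$-cell with $\Psi(u)=0$. Then at most $n$ divisors satisfy $r_D(u)=1$.
\end{lem}
\begin{proof}
We work in the chart $\A^n$ at the attractive point $x$ of Lemma~\ref{lem:vertex}, and use $\phi$ as the coordinate on $\PP^1$. Call $D$ \emph{short} if $r_D(u)=\ord_D\sigma=1$. Put $e_i=\ord_Dy_i$. For $\omega=d\phi/\phi$ we have $\theta=\pm\bigwedge d\log y_i$. So by \eqref{eq:canonical} a short divisor satisfies
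\begin{equation}\label{eq:sum}
\sum_ie_i=\begin{cases}0&\text{if $D$ is horizontal or lies over $0$ or $\infty$,}\\ -\mu_D&\text{if $D$ lies over $\C^*$.}\end{cases}
\end{equation}
In the first case the $e_i$ are not all zero, since $(v_D,\mu_D)\neq0$. Hence some $e_i$ is negative in either case.

We shall use the following observation. Let $\Gamma$ be the closure in $X$ of a one-dimensional orbit in $\A^n$. Let $x'$ be its fixed point outside $\A^n$, which we call its \emph{end}, and put $d=-K_X\cdot\Gamma\geq1$. A semi-invariant section of $-kK_X$ which is non-zero at $x'$ has the form $h\sigma^k$, where $h$ is a polynomial whose restriction to the normalisation of $\Gamma$ has a pole of order $kd$ at infinity. By \eqref{eq:criterion}:
\begin{equation}\label{eq:end}
\begin{gathered}
\text{if $D$ is short and $\ord_Dh\leq-k$ for all such $h$ and $k$,}\\
\text{then equality holds and $x'\in D$.}
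\end{gathered}
\end{equation}

Call $i$ \emph{ordinary} if neither $y^+$ nor $y^-$ is a power of $y_i$. Let $i$ be ordinary and let $\Gamma$ be the $y_i$-axis. No other monomial has the weight of $y_i^{kd}$, so $h$ is a multiple of $y_i^{kd}$ by a constant. By \eqref{eq:end}, every short divisor with $e_i<0$ passes through the end $x'$. The axis lies on every invariant prime divisor through $x$ except $y_i=0$. So $x'$ is attractive, and these divisors contribute $n-3$ to the left side of \eqref{eq:attractive} at $x'$. Hence at most one short divisor has $e_i<0$.

Call a short divisor \emph{residual} if $e_i\geq0$ for all ordinary $i$. It remains to show that the number of residual divisors is at most the number of non-ordinary $i$. That number is $0$, $1$ or $2$, and if it is $0$ there are no residual divisors.

Suppose it is $1$, say $y^+=y_1^a$. A residual divisor has $e_1<0$, so $\ord_D\phi<0$ and it lies over $\infty$. For the $y_1$-axis we have $h=y_1^{kd}g(\phi^{-1})$ with $g$ a polynomial and $g(0)\neq0$. By \eqref{eq:end}, $D$ passes through the end of this axis. The axis lies on $n-1$ coordinate hyperplanes, all in $H\cup V_\infty$. By \eqref{eq:atmostn} there is at most one residual divisor.

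Suppose it is $2$, say $\phi=y_1^a/y_2^b$ with $a,b$ coprime. Then $w_1=bw$ and $w_2=aw$, where $w,w_3,\dots,w_n$ is a basis of $M$. Grade $\C[y_1,y_2]$ by $\deg y_1=b$ and $\deg y_2=a$. Put
\[
\eta_0=y_1,\qquad\eta_\infty=y_2,\qquad\eta_c=y_1^a-cy_2^b\quad(c\in\C^*),\qquad\delta_c=\deg\eta_c .
\]
Let $\Gamma_c$ be the closure of the curve $\eta_c=y_3=\dots=y_n=0$, and let $x_c$ be its end. For this curve the polynomials $h$ in \eqref{eq:end} lie in $\C[y_1,y_2]$, are prime to $\eta_c$, and have degree $kd\cdot ab/\delta_c$.

Let $D\in H\cup V_c$ be residual. For homogeneous $h\in\C[y_1,y_2]$, let $\nu_c(h)$ be the exponent of $\eta_c$ in $h$. Then
\begin{equation}\label{eq:order}
\ord_Dh=\frac{\delta_c}{ab}\bigl(\mu_D\nu_c(h)-e\deg h\bigr)
\end{equation}
for an integer $e$. Indeed $e=-e_1$ if $c=\infty$, $e=-e_2$ if $c=0$, and $(e_1,e_2)=-e(b,a)$ if $c\in\C^*$. Since $e_1$ or $e_2$ is negative, $e\geq1$. By \eqref{eq:end} we get $e=d=1$ and $x_c\in D$. The curve $\Gamma_c$ lies on $n-1$ other members of $H\cup V_c$, so by \eqref{eq:atmostn} each set $H\cup V_c$ contains at most one residual divisor. Also, \eqref{eq:sum} and \eqref{eq:order} give $\mu_D\leq a+b$.

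Assume for a contradiction that there are three residual divisors. They then lie over three distinct points $c$, at least one of which is in $\C^*$. Let $u'=u+tw$ be the other vertex of the edge of $\Pi$ in the direction $w$. By Lemma~\ref{lem:vertex}, $t$ is a positive integer and all the $\psi_p(u')$ are integers. So $-K_X$ has a section $h\sigma$ with $h\in\C[y_1,y_2]$ homogeneous of degree $t$. Put $\nu_c=\nu_c(h)$. By \eqref{eq:order}, at each of the three points
\begin{equation}\label{eq:three}
(a+b)\nu_c\geq\mu_D\nu_c\geq t-ab/\delta_c .
\end{equation}
Multiply by $\delta_c$ and sum. Since $\sum\delta_c\nu_c\leq t$ and $\sum\delta_c\geq a+b+ab$, we obtain
\[
(a+b)t\geq(a+b+ab)t-3ab,
\]
that is, $t\leq3$. We exclude each value.

If $t=3$, then equality holds throughout \eqref{eq:three}. Taking $c\in\C^*$ gives $(a+b)\nu_c=2$, so $a=b=1$. Then all three divisors have multiplicity $2$, and all are active at $u'$ because $h\sigma$ does not vanish on them. But by Lemma~\ref{lem:vertex}, the divisors of multiplicity greater than one which are active at a vertex of $\Pi$ lie over at most two points.

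If $t=2$, then $\nu_c\geq1$ at each of the three points with $\delta_c=ab$. There is always at least one such point. There are at least two if $ab=2$, and three if $ab=1$. In every case $\sum\delta_c\nu_c\geq3>t$.

If $t=1$, then every $x_c$ has weight $u'$. The polynomial $h$ vanishes on some $\Gamma_{c'}$, while some anticanonical divisor of weight $u'$ avoids $x_{c'}$. So there are two anticanonical divisors of weight $u'$, and $\Psi(u')>0$. However, a residual divisor over $c$ and the divisor $\eta_c=0$ both pass through $x_c$, so both are active at $u'$. This contradicts the last statement of Lemma~\ref{lem:vertex}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be a Fano manifold of dimension $n$ with an effective action of a torus of dimension $n-1$. If $X$ is not toric, then $\rho\leq2n-1$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:toric} we may make Assumption~\ref{ass}. We construct a function on $\Pi$, and compare its value at the origin with its values at vertices.

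Choose $o\in S$ with $\ell_o$ maximal, and then $q\in S'$ with $\mu_q$ maximal. Put $R=S\setminus\{o,q\}$, which is non-empty, and $\nu=\sum_{p\in R}(|V_p|-1)$. Define
\[
\ell^*=\begin{cases}\ell_q+\mu_q\nu&\text{if $\mu_p=1$ for all $p\in R$,}\\ \infty&\text{otherwise,}\end{cases}
\qquad\qquad\ell=\min(\ell_o,\ell^*).
\]
Since $\ell_q\geq2$, we have $\ell^*>\ell_p$ for $p\in R$. Hence $\ell\geq\ell_p$ for all $p\in S'$. Let
\[
f=\ell\,\Psi+\sum_{D\in\DD}r_D .
\]
Up to an affine function, $f$ equals $\sum_{p\in S}(\ell-\ell_p)\psi_p$. So $f$ is concave on every $o$-cell, and it is concave on all of $\Pi$ if $\ell=\ell_o$.

\medskip
\emph{The value at the origin.} As $\psi_p(0)=1/\mu_p$, we have
\begin{equation}\label{eq:f0}
f(0)=|\DD|+\sum_{p\in S}\frac{\ell-\ell_p}{\mu_p}-(s-2)\ell .
\end{equation}
If $\ell^*$ is finite, then by \eqref{eq:count} this reads
\[
f(0)=\rho+n+\frac{\ell-\ell_o}{\mu_o}+\frac{\ell-\ell^*}{\mu_q}.
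\]
If $\ell^*=\infty$, then $\ell=\ell_o$ and $\mu_p\geq2$ at two points of $S'$. Thus $\sum_{p\in S'}1/\mu_p\leq s-2$. Since $\ell_p\geq\mu_p$, we get $f(0)\leq|\DD|-(s-1)=\rho+n-1$. In all cases
\begin{equation}\label{eq:upper}
f(0)\leq\rho+n,\quad\text{with equality only if }\ell=\ell_o=\ell^* .
\end{equation}

\medskip
\emph{The vertices.} Let $u$ be a vertex of an $o$-cell. If $\Psi(u)=0$, then by \eqref{eq:count} and Lemma~\ref{lem:vertex} exactly $\rho$ members of $\DD$ are inactive. Their values $r_D(u)$ are positive integers, so Lemma~\ref{lem:attractive} gives
\begin{equation}\label{eq:lower}
f(u)\geq2\rho-n .
\end{equation}
If $\Psi(u)>0$, let $F$ be the set of inactive members of $H\cup V_o$. Then
\begin{equation}\label{eq:rho}
|F|=|H|+|V_o|-n,\qquad \rho=|F|+1+\sum_{p\in S'}(|V_p|-1)=|F|+|V_q|+\nu .
\end{equation}
The values $r_D(u)$ for $D\in F$ are positive integers. Let $\alpha$ be the number of them equal to $1$, so that $\sum_{D\in F}r_D(u)\geq2|F|-\alpha$. These $\alpha$ indices are short in the sense of Lemma~\ref{lem:toroidal}.

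\medskip
\emph{The case $\ell<\ell_o$.} Here $\ell=\ell_q+\mu_q\nu$, and all multiplicities over $R$ are $1$. We claim that \eqref{eq:lower} also holds when $\Psi(u)>0$.

For $p\in R$ let $k_p\geq1$ be the number of active members of $V_p$. The other members have $r_D(u)\geq1$, because $u\in M$. For $D\in V_q$ put
\[
r'_D=r_D(u)+\mu_D\Psi(u)>0 .
\]
Let $\tau$ consist of $D$ together with one active divisor over each $p\in R$. Then $\mu_Dm_\tau$ is integer-valued on $M\times\Z$. It equals $1$ at the origin, and by \eqref{eq:graph} it equals $r'_D$ at $(u,\psi_o(u))$. Thus $r'_D$ is a positive integer. If $\beta$ of the $r'_D$ equal $1$, Lemma~\ref{lem:toroidal} gives
\begin{equation}\label{eq:short}
\alpha+\beta\prod_{p\in R}k_p\leq n .
\end{equation}
By the choice of $\ell$, and by \eqref{eq:rho},
\begin{align*}
f(u)&=\sum_{D\in F}r_D(u)+\sum_{D\in V_q}r'_D+\sum_{p\in R}\sum_{D\in V_p}r_D(u)+\nu\mu_q\Psi(u)\\
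&\geq2\rho-\alpha-\beta+\sum_{p\in R}(|V_p|-k_p)+\nu\bigl(\mu_q\Psi(u)-2\bigr).
\end{align*}
For an active $D\in V_q$ we have $\mu_q\Psi(u)\geq r'_D$. If $\beta=0$, then $\mu_q\Psi(u)\geq2$, and so $f(u)\geq2\rho-\alpha\geq2\rho-n$. If $\beta\geq1$, we use $\mu_q\Psi(u)\geq1$ to get
\[
f(u)\geq2\rho-\alpha-\beta-\sum_{p\in R}(k_p-1)\geq2\rho-\alpha-\beta\prod_{p\in R}k_p .
\]
By \eqref{eq:short} this proves the claim.

The minimum of $f$ on $\Pi$ is attained at a vertex of an $o$-cell, and $0\in\Pi$. So \eqref{eq:upper} gives $2\rho-n\leq f(0)<\rho+n$, as required.

\medskip
\emph{The case $\ell=\ell_o$.} Now $f$ is concave on $\Pi$. Since $(\ell-\ell_p)/\mu_p\leq\ell-|V_p|$, formula \eqref{eq:f0} gives
\begin{equation}\label{eq:upper2}
f(0)\leq|H|+|V_o|+\ell .
\end{equation}

We first show that $\Psi$ vanishes at some vertex of $\Pi$. The function $G=f-\sum_{D\in H}r_D$ is concave, and $G(0)\leq|V_o|+\ell$. Let $u$ be a vertex of $\Pi$ with $\Psi(u)>0$. By Lemma~\ref{lem:vertex}, $\Psi(u)$ and all the $r_D(u)$ are integers. Each $V_p$ has exactly one active member, of multiplicity one, so $|V_p|\geq2$ for $p\in S$. As $s\geq3$,
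\[
G(u)\geq\ell+\sum_{p\in S}(|V_p|-1)>|V_o|+\ell .
\]
Hence $\Psi$ vanishes at any vertex which minimises $G$.

Suppose that $\rho\geq2n$. At a vertex $u$ of $\Pi$ with $\Psi(u)=0$ we have
\begin{equation}\label{eq:chain}
f(u)\geq2\rho-n\geq\rho+n\geq f(0).
\end{equation}
At a vertex with $\Psi(u)>0$ we have $\alpha\leq n-1$ by Lemma~\ref{lem:toroidal}. So \eqref{eq:rho} and \eqref{eq:upper2} give
\[
f(u)\geq2|F|-(n-1)+\sum_{p\in S'}(|V_p|-1)+\ell=|F|+\rho-n+\ell\geq f(0).
\]
Thus the concave function $f$ attains its minimum at the origin, which is an interior point of $\Pi$ by Lemma~\ref{lem:origin}. Therefore $f$ is constant, and each concave summand $(\ell-\ell_p)\psi_p$ is affine.

Equality now holds in \eqref{eq:chain}, so $\ell=\ell^*$ by \eqref{eq:upper}. Take $p\in R$. Then $\mu_p=1$ and $\ell>\ell_p$, so
\[
\psi_p(u)=1+\min_{D\in V_p}\langle v_D,u\rangle
\]
is affine near the origin. This is impossible, because $V_p$ has at least two members and their vectors $v_D$ are distinct.
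\end{proof}

\subsection{The Equality Case}
Combining Theorem~\ref{thm:main} with Casagrande's theorem \cite[Theorem~1]{Cas06}, as stated in the introduction, gives the following.

\begin{cor}\label{cor:main}
Let $X$ be a Fano manifold of dimension $n$ whose automorphism group contains a torus of dimension $n-1$. Then $\rho\leq2n$, with equality if and only if $n$ is even and $X\cong(S_6)^{n/2}$. In particular $X$ satisfies Debarre's conjecture.
\end{cor}

\section{Examples}

\subsection{Complexity One}
Let $W\subset\PP^2\times\PP^2$ be the flag 3-fold
\[
x_1y_1+x_2y_2+x_3y_3=0,
\]
with the action of the diagonal torus of $\mathrm{PGL}_3$. The curves $x_2=x_3=0$ and $y_2=y_3=0$ in $W$ are invariant and disjoint. Their blow-up $Z$ is the Fano 3-fold No.~7 of Picard rank $4$ in \cite{MM}. It is not toric, because its contraction $W$ is not.

The quotient map is $[x_1y_1:x_2y_2]$. It has three reducible fibres, each with two reduced components, and both exceptional divisors are horizontal. So $s=3$ and $|\DD|=8$, in agreement with \eqref{eq:count}.

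For odd $n\geq3$, the product $Z\times(S_6)^{(n-3)/2}$ is a non-toric Fano manifold with a torus action of complexity one, and it has $\rho=2n-2$. In these dimensions the bound of Theorem~\ref{thm:main} is therefore within one of the best possible.

\subsection{Complexity Two}
For even $n$, the product $S_5\times(S_6)^{(n-2)/2}$ carries an effective action of a torus of dimension $n-2$, and it has $\rho=2n+1$. So the dimension of the torus in Corollary~\ref{cor:main} cannot be lowered.

\end{document}
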